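\documentclass[reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{fact}{Fact}

\let\eps\varepsilon
\let\subset\subseteq
\newcommand{\cT}{\mathcal T}

\title{Dense Ramsey graphs for trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $T$ be a tree with maximum degree at most $n^\alpha$ and Ramsey number at most $(1-\mu)n$, where $\alpha=\alpha(\mu)>0$ and $n$ is large. We prove that an $n$-vertex graph is Ramsey for $T$ if it has minimum degree at least $2n/3$ and the density between any two disjoint vertex sets of total size at least $n/2$ is at least $\mu$. Both constants are best possible. In particular, the balanced complete tripartite graph and all graphs of minimum degree $(\frac34+\mu)n$ are asymptotically as good as $K_n$ for every such tree. We also show that, for every $\delta\in(0,1)$, the order up to which minimum degree $\delta n$ forces monochromatic copies of all bounded degree trees is asymptotically $\min\{2\delta/3,\,1/\lfloor2/\delta\rfloor\}\,n$. This settles the problem behind a question of Matou\v sek.
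\end{abstract}

\maketitle

\section{Introduction and results}

We write $G\to\mathcal F$, and call $G$ \emph{Ramsey} for the family $\mathcal F$, if in every colouring of the edges of $G$ with red and green one colour contains all members of $\mathcal F$. The Ramsey number $R(T)$ is the least $n$ with $K_n\to\{T\}$. For a tree $T$ with colour classes of sizes $t_1\ge t_2$, Burr~\cite{Burr} observed that $R(T)\ge B(T)-1$, where
\[
B(T):=\max\{2t_1,\;t_1+2t_2\}.
\]
Haxell, \L uczak and Tingley~\cite{HLT} proved that this bound is asymptotically correct if the maximum degree of $T$ is sublinear. Montgomery, Pavez-Sign\'e and Yan~\cite{MPY} showed that it is then exact.

Schelp~\cite{Schelp} suggested that results of this kind should survive the deletion of many edges from the complete graph. This raises two problems. Which graphs on only slightly more than $R(T)$ vertices are Ramsey for $T$? And how large are the trees that are forced by a given minimum degree?

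For paths much is known. Gy\'arf\'as, Ruszink\'o, S\'ark\"ozy and Szemer\'edi~\cite{GRSS} showed that the balanced complete tripartite graph is asymptotically as good as the complete graph. Gy\'arf\'as and S\'ark\"ozy~\cite{GS} and Benevides, \L uczak, Scott, Skokan and White~\cite{BLSSW} proved the same for $n$-vertex graphs of minimum degree above $3n/4$. Exact versions are due to Balogh, Kostochka, Lavrov and Liu~\cite{BKLL1,BKLL2}, and White~\cite{White} treated all smaller minimum degrees.

For trees of order $t$ and small maximum degree, B\"ottcher, Hladk\'y and Piguet~\cite{BHP} proved that the balanced complete tripartite graph on $(2+o(1))t$ vertices is Ramsey. Recently Katz, Pavez-Sign\'e and Skokan~\cite{KPS} proved that every graph on $n=2t-1$ vertices with minimum degree at least $\lfloor 3n/4\rfloor$ is Ramsey for each bounded degree tree of order $t$. Both theorems need about $2t$ vertices, whereas $R(T)$ can be as small as about $4t/3$. The paper~\cite{BHP} ends with a question of Matou\v sek: does minimum degree $(\frac23-\mu)n$ force all bounded degree trees on $(1-\mu)n/2$ vertices?

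Our first theorem reaches the asymptotically optimal order for each tree, under one condition that covers both kinds of host graph. Call an $n$-vertex graph \emph{$\mu$-joined} if
\[
e(X,Y)\ge\mu|X||Y|\qquad\text{for all disjoint vertex sets $X,Y$ with $|X|+|Y|\ge n/2$.}
\]
Let $\cT^\Delta(t_1,t_2)$ be the class of trees with maximum degree at most $\Delta$ whose larger and smaller colour classes have at most $t_1$ and $t_2$ vertices, respectively.

\begin{theorem}\label{thm:joined}
For all $\mu>0$ there are $\alpha,\eta>0$ and $n_0$ such that the following holds for $n\ge n_0$ and $\Delta\le n^\alpha$. If $G$ is a $\mu$-joined graph on $n$ vertices with $\delta(G)\ge(\frac23-\eta)n$, and $t_1\ge t_2$ satisfy $\max\{2t_1,t_1+2t_2\}\le(1-\mu)n$, then
\[
G\to\cT^\Delta(t_1,t_2).
\]
\end{theorem}

\begin{corollary}\label{cor:main}
The conclusion of Theorem~\ref{thm:joined} holds for every $n$-vertex graph $G$ that
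\begin{enumerate}[label={\rm(\alph*)}]
\item has minimum degree at least $(\frac34+\mu)n$, or
\item is complete multipartite with no class larger than $n/3$.
\end{enumerate}
\end{corollary}

The case $t_1=2t_2$ of (b) contains the theorem of~\cite{BHP}. Part (a) lowers the order of the host graph in~\cite{KPS} from about $2t$ to $(1+o(1))R(T)$, at the price of linear error terms. None of the constants $\frac23$, $\frac12$ and $\frac34$ can be improved. Moreover, for graphs of minimum degree $2n/3$, joinedness is close to necessary: if two disjoint nonempty sets of total size $(\frac12+\eps)n$ have no edge between them, then the conclusion fails for small $\mu$. In contrast to the situation in complete graphs, Theorem~\ref{thm:joined} is false for $\Delta=\lceil\sqrt n\rceil$. These statements are proved in Section~\ref{sec:extremal}.

Our second theorem solves the minimum degree problem for all densities. Let $\cT^\Delta_{t,s}$ be the class of trees with maximum degree at most $\Delta$, order at most $t$, and at most $s$ vertices in the smaller colour class. Put $\cT_t^\Delta:=\cT^\Delta_{t,t/2}$ and
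\[
\tau(\delta):=\min\Big\{\frac{2\delta}{3},\ \frac1{\lfloor2/\delta\rfloor}\Big\}.
\]

\begin{theorem}\label{thm:degree}
For all $\delta\in(0,1)$ and $\mu>0$ there are $\alpha>0$ and $n_0$ such that the following holds for $n\ge n_0$, $\Delta\le n^\alpha$, and every $n$-vertex graph $G$ with $\delta(G)\ge\delta n$. If
\[
t\le\frac{(1-\mu)n}{\lfloor2/\delta\rfloor}\qquad\text{and}\qquad t+s\le(1-\mu)\delta n,
\]
then $G\to\cT^\Delta_{t,s}$. In particular $G\to\cT^\Delta_t$ for $t\le(1-\mu)\tau(\delta)n$.
\end{theorem}

The function $\tau$ is best possible for every $\delta$, already for trees of bounded degree (Proposition~\ref{prop:tau}). It equals $\frac13$ at $\delta=\frac23$, jumps to $\frac49$ immediately afterwards, and reaches $\frac12$ only at $\delta=\frac34$. So the answer to Matou\v sek's question is negative, with $n/3$ as the correct value, and by Theorem~\ref{thm:joined} it is positive for joined graphs. The upper bound $2\delta/3$ comes from paths, and in view of~\cite{White} we claim no novelty for it. For comparison, the Erd\H os--S\'os theorem (see~\cite{RS}), applied to the majority colour, gives all trees of order $\delta n/2$. We have $\tau(\delta)=\delta/2$ exactly when $2/\delta$ is an integer.

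The proofs also apply to graphs other than trees.

\begin{theorem}\label{thm:separable}
For every $D$, Theorems~\ref{thm:joined} and~\ref{thm:degree} remain true if the trees are replaced by all bipartite graphs of maximum degree at most $D$ from which one can delete at most $\beta n$ vertices so that each remaining component has at most $\beta n$ vertices. Here $\beta>0$ takes the place of $\alpha$, the constants may depend on $D$, and colour classes refer to any fixed bipartition.
\end{theorem}

This covers bounded degree bipartite graphs that are planar~\cite{LT} or have sublinear bandwidth. For complete host graphs, the latter class was treated by Mota, S\'ark\"ozy, Schacht and Taraz~\cite{MSST}.

We use the regularity method and a fractional, unbalanced form of the connected matchings of \L uczak~\cite{Luc}. Related structures appear in~\cite{HLT}, as fork systems in~\cite{BHP}, and as skew matchings in~\cite{DPRS}. The new ingredients are two lemmas on coloured graphs, which are stated in Section~\ref{sec:match} and proved in Section~\ref{sec:comb}. The theorems are deduced in Section~\ref{sec:proof}. The embedding arguments of Sections~\ref{sec:valid} and~\ref{sec:emb} follow the scheme of~\cite{BHP} and are included for completeness.

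\section{Definitions and tools}

For a vertex set $I$ we denote by $N(I)$ the set of vertices that have a neighbour in $I$. A \emph{hole} in a graph is a pair $(X,Y)$ of disjoint nonempty vertex sets with no edge between them, and its \emph{size} is $|X|+|Y|$. A \emph{coloured graph} is a graph whose edges are coloured red and green.

\subsection{Regularity}

A pair $(U,U')$ of disjoint vertex sets is \emph{$\eps$-regular} if its density differs by at most $\eps$ from that of $(X,X')$ whenever $X\subset U$, $X'\subset U'$, $|X|\ge\eps|U|$ and $|X'|\ge\eps|U'|$. If such a pair has density at least $d$ and $|X'|\ge\eps|U'|$, then fewer than $\eps|U|$ vertices of $U$ have fewer than $(d-\eps)|X'|$ neighbours in $X'$.

We use the two-colour version of Szemer\'edi's regularity lemma (see~\cite{KS}). The form below follows from the usual one, applied with a smaller parameter, by moving the clusters that lie in many irregular pairs to $V_0$.

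\begin{lemma}[regularity lemma]\label{lem:reg}
For every $\eps>0$ there is $K$ such that every coloured graph $G$ on $n\ge K$ vertices has a partition $V_0,V_1,\dots,V_k$ with $1/\eps\le k\le K$, $|V_0|\le\eps n$ and $|V_1|=\dots=|V_k|=:\ell$, in which each $V_i$ with $i\ge1$ lies in at most $\eps k$ pairs $(V_i,V_j)$, $j\ge1$, that fail to be $\eps$-regular in some colour.
\end{lemma}

Given $d>0$, the \emph{reduced graph} $R$ is a coloured graph on $[k]$. It contains $ij$ if $(V_i,V_j)$ is $\eps$-regular in both colours and has density at least $d$ in some colour, and $ij$ receives one such colour.

\begin{lemma}\label{lem:inherit}
Let $\eps\le d/3$. Then $\delta(R)/k\ge\delta(G)/n-3d$. If moreover $G$ is $\mu$-joined, $d\le\mu/1000\le 1/1000$ and $\delta(R)\ge0.6k$, then $R$ has no hole of size at least $k/2$.
\end{lemma}

\begin{proof}
The average degree of the vertices of $V_i$ is at most $\eps n$ into each of $V_0$, $V_i$ and the union of the irregular partners of $V_i$. It is at most $2dn$ into the other clusters not adjacent to $i$. Hence $\delta(G)\le(3\eps+2d)n+\deg_R(i)\,n/k$.

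In a hole of $R$ of size at least $k/2$ each part has at most $0.4k$, and hence at least $0.1k$, vertices. The corresponding sets $X,Y\subset V(G)$ satisfy $|X|,|Y|\ge0.09n$, $|X|+|Y|\ge(1-\eps)n/2$ and $e(X,Y)\le(\eps+2d)n^2$. After adding at most $\eps n$ vertices to $X$ we have $|X|+|Y|\ge n/2$ and $e(X,Y)\le3dn^2<\mu|X||Y|$, a contradiction.
\end{proof}

\subsection{Coloured graphs}

Let $R$ be a coloured graph and $c$ a colour. We write $R(c)$ for the spanning subgraph of colour $c$ and $N_c$ for neighbourhoods in $R(c)$. The components of $R(c)$ are the \emph{$c$-components}.

\begin{definition}[side]
Two vertices belong to the same \emph{$c$-side} if they are joined by a walk of even length in $R(c)$.
\end{definition}

Thus the $c$-sides are the non-bipartite $c$-components and the nonempty bipartition classes of the bipartite ones. Each set $N_c(v)$ is contained in one $c$-side, and vertices in different $c$-sides have disjoint $c$-neighbourhoods.

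\begin{definition}[connected $(a,b)$-matching]
Let $a\ge b>0$ be real numbers. An \emph{$(a,b)$-matching} in a graph $F$ assigns weights $f(u,v)\ge0$ of sum $1$ to the ordered pairs $(u,v)$ with $uv\in E(F)$, in such a way that
\begin{equation}\label{eq:load}
a\sum_v f(w,v)+b\sum_u f(u,w)\le1\qquad\text{for every vertex $w$.}
\end{equation}
It \emph{starts in} $L$ if $u\in L$ whenever $f(u,v)>0$. A \emph{connected $(a,b)$-matching of colour $c$} in $R$ is an $(a,b)$-matching in $R(c)$ that starts in a single $c$-side.
\end{definition}

\section{Connected matchings in coloured graphs}\label{sec:match}

The following two lemmas are the counterparts of Theorems~\ref{thm:joined} and~\ref{thm:degree} in the reduced graph.

\begin{lemma}[graphs without large holes]\label{lem:joined}
Let $0\le\nu<1$, and let $R$ be a coloured graph on $k$ vertices with $\delta(R)\ge(\frac23-\frac\nu6)k$ and no hole of size at least $k/2$. If $a\ge b>0$ and $\max\{2a,a+2b\}\le(1-\nu)k$, then $R$ has a connected $(a,b)$-matching in some colour.
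\end{lemma}

\begin{lemma}[minimum degree]\label{lem:degree}
Let $R$ be a coloured graph on $k$ vertices, let $m$ be a positive integer, and let $t,s>0$ satisfy
\[
\delta(R)>\frac{2k}{m+1},\qquad t\le\frac km,\qquad t+s\le\delta(R).
\]
Then there is a colour in which $R$ has a connected $(a,b)$-matching for all $a\ge b>0$ with $a+b\le t$ and $b\le s$.
\end{lemma}

\section{Proof of the main theorems}\label{sec:proof}

\subsection{The idea of the proof}

We cut the graph $H$ that we wish to embed into small pieces, and send each piece to an ordered edge $(u,v)$ of the reduced graph chosen with probability $f(u,v)$. The first colour class of the piece goes to $u$ and the second to $v$. By~\eqref{eq:load} no cluster is overfilled. Since all these vertices $u$ lie in one side, the pieces can be connected along walks of the correct parity.

The main work is to find $f$. If it does not exist, linear programming duality gives in each side an independent set with a small neighbourhood. We then play the red sets of this kind off against the green ones.

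\subsection{The main embedding lemma}

\begin{definition}[cut, valid assignment]
A set $W\subset V(H)$ is a \emph{$(\sigma,r)$-cut} of $H$ if each component of $H-W$ has at most $\sigma$ vertices and at most $\sigma$ vertices of $H$ have distance at most $r$ from $W$. An \emph{$M$-valid assignment} of $H$ to a graph $F$ is a homomorphism $h\colon H\to F$ with $|h(N(x))|\le2$ for all $x\in V(H)$ and $|h^{-1}(i)|\le M$ for all $i\in V(F)$.
\end{definition}

\begin{lemma}[main embedding lemma]\label{lem:emb}
Let $D\ge4$, $\xi,d\in(0,1)$, $0<\eps\le\xi(d/2)^D/(20D)$ and $\ell\ge20/\xi$. Let $V_1,\dots,V_k$ be disjoint sets of $\ell$ vertices in a graph $G$, and let $F$ be a graph on $[k]$ such that $(V_i,V_j)$ is $\eps$-regular of density at least $d$ for all $ij\in E(F)$. Let $H$ be a tree or a graph of maximum degree at most $D$. If $H$ has an $(\eps\ell,1)$-cut and a $(1-\frac\xi2)\ell$-valid assignment to $F$, then $H\subset G$.
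\end{lemma}

\begin{lemma}[assignment lemma]\label{lem:valid}
Let $R$ be a coloured graph on $k$ vertices with a connected $(a,b)$-matching of colour $c$. Let $H$ be a bipartite graph with a $(\sigma,2k)$-cut and with colour classes $H_1,H_2$ of sizes at most $aM$ and $bM$. Then $H$ has an $\big(M+\sigma+\sqrt{2k\sigma|V(H)|}\big)$-valid assignment to $R(c)$.
\end{lemma}

\subsection{The proof}

\begin{proof}[Proof of Theorems~\ref{thm:joined}, \ref{thm:degree} and~\ref{thm:separable}]
We may assume $\mu\le1/10$ and $D\ge4$; for trees take $D=4$. For Theorem~\ref{thm:joined} let $\eta:=\mu/24$ and $d:=\mu/1000$. For Theorem~\ref{thm:degree} let $m:=\lfloor2/\delta\rfloor$, so that $\delta>2/(m+1)$, and let
\[
d:=\min\big\{\tfrac16\mu\delta,\ \tfrac14\big(\delta-\tfrac2{m+1}\big)\big\}.
\]
In both cases put $\xi:=\mu/4$ and $\eps:=\xi(d/2)^D/(20D)$, and take $K$ from Lemma~\ref{lem:reg}. Choose $\beta_0>0$ with $\beta_0\le\eps/(2K)$ and $\beta_0+\sqrt{2K\beta_0}\le\xi/(4K)$. Set
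\[
\alpha:=1/(4K),\qquad \beta:=\beta_0/(D+1)^{2K},
\]
let $n$ be large, and put $\sigma:=\beta_0n$. Call a graph $H$ on at most $n$ vertices \emph{admissible} if it is a tree with $\Delta(H)\le n^\alpha$ or a graph as in Theorem~\ref{thm:separable}.

Every admissible $H$ has a $(\sigma,2K)$-cut. For the graphs of Theorem~\ref{thm:separable} this is immediate from the choice of $\beta$. If $H$ is a tree, root it. As long as more than $\sigma$ vertices remain, take a lowest vertex whose subtree has more than $\sigma$ vertices, put it into $W$, and delete that subtree. Then $|W|\le1/\beta_0$ and all components of $H-W$ have at most $\sigma$ vertices. At most $(n^\alpha+1)^{2K}/\beta_0\le\sigma$ vertices are within distance $2K$ of $W$.

Now let $G$ be coloured. Apply Lemma~\ref{lem:reg}, let $R$ be the reduced graph, and put $M:=(1-\xi)\ell$. Since $\ell\ge n/(2K)$, we have $\sigma\le\eps\ell$ and $M+\sigma+\sqrt{2k\sigma n}\le(1-\frac\xi2)\ell$. So Lemmas~\ref{lem:valid} and~\ref{lem:emb} give the following.
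\begin{enumerate}[label={$(*)$}]
\item If $R$ has a connected $(a,b)$-matching of colour $c$, then $G(c)$ contains every admissible graph with colour classes of sizes at most $aM$ and $bM$.
\end{enumerate}
Also $M\ge(1-\xi)(1-\eps)n/k\ge(1-\frac\mu2)n/k$, and therefore
\begin{equation}\label{eq:scale}
(1-\mu)n/M\le(1-\tfrac\mu2)k.
\end{equation}
Graphs without edges are trivially contained in both colours, so we assume that colour classes are nonempty.

In the setting of Theorem~\ref{thm:joined}, Lemma~\ref{lem:inherit} shows that $\delta(R)\ge(\frac23-\frac\mu{12})k$ and that $R$ has no hole of size at least $k/2$. By~\eqref{eq:scale}, Lemma~\ref{lem:joined} applies with $\nu=\mu/2$, $a=t_1/M$ and $b=t_2/M$. We conclude by $(*)$.

In the setting of Theorem~\ref{thm:degree}, Lemma~\ref{lem:inherit} gives $\delta(R)\ge(\delta-3d)k$. Thus $\delta(R)>2k/(m+1)$ and $\delta(R)\ge(1-\frac\mu2)\delta k$. By~\eqref{eq:scale}, Lemma~\ref{lem:degree} applies with $t/M$ and $s/M$ in place of $t$ and $s$. By $(*)$, the colour it provides contains all the required graphs.
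\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
It suffices to check joinedness. Let $X,Y$ be disjoint and nonempty with $|X|+|Y|\ge n/2$ and $|Y|\ge|X|$. In case (a), each vertex of $X$ has at least $|Y|-(\frac14-\mu)n\ge4\mu|Y|$ neighbours in $Y$.

For (b) we may assume $\mu\le\frac13$. We show more generally that a complete multipartite graph with all classes of size at most $(1-\mu)n/2$ is $\mu$-joined. Let $p_i$ and $q_i$ be the proportions of $X$ and of $Y$ in the $i$th class. If $(X,Y)$ has density less than $\mu$, then $\sum_l p_lq_l>1-\mu$, so $p_i>1-\mu$ and $q_j>1-\mu$ for some $i$ and $j$. If $i\ne j$, then $\sum_l p_lq_l\le q_i+(1-p_i)<2\mu\le1-\mu$. Hence $i=j$, and this class has more than $(1-\mu)n/2$ vertices, a contradiction.
\end{proof}

\section{Valid assignments}\label{sec:valid}

\begin{proof}[Proof of Lemma~\ref{lem:valid}]
Let $f$ be the matching and $W$ the cut. Fix a pair $(u_0,v_0)$ of positive weight. For each pair $(u,v)$ of positive weight, a shortest even walk from $u_0$ to $u$ in $R(c)$ has length at most $2k-2$. Hence we can fix a walk $w_{-1},w_0,\dots,w_{2k+1}$ in $R(c)$ with
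\[
w_{-1}=w_1=v_0,\qquad w_0=u_0,\qquad w_{2k}=u,\qquad w_{2k+1}=v.
\]
For each component $Q$ of $H-W$ choose, independently, a pair $(u,v)$ with probability $f(u,v)$, and give $Q$ the corresponding walk.

For $x\in V(H)$ let $r(x):=\min\{\operatorname{dist}(x,W),2k+1\}$. Let $j(x)$ be the element of $\{r(x)-1,r(x)\}$ that is even if $x\in H_1$ and odd if $x\in H_2$. Put $h(x):=w_{j(x)}$, using the walk of the component containing $x$. For $x\in W\cup N(W)$ we have $j(x)\in\{-1,0,1\}$, so $h(x)$ does not depend on the walk. In particular $h$ is well defined on $W$.

If $xy$ is an edge, then $j(x)$ and $j(y)$ have different parities and differ by at most $2$, hence by exactly $1$. So $h$ is a homomorphism. The neighbours of a vertex $x\notin W$ are mapped to $w_{j(x)\pm1}$ on the walk of its component. The neighbours of a vertex of $W$ are all mapped to $u_0$ or all to $v_0$. Thus $|h(N(x))|\le2$ for all $x$.

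For a vertex $i$ of $R$ let $Z_i$ count the $x\in h^{-1}(i)$ with $r(x)=2k+1$. Such an $x$ is mapped to the first vertex of the pair chosen for its component if $x\in H_1$, and to the second otherwise. So $\mathbb EZ_i\le M$ by~\eqref{eq:load}. The components contribute independently, and hence $\operatorname{Var}Z_i\le\sum_Q|Q|^2\le\sigma|V(H)|$. By Chebyshev's inequality, with probability at least $\frac12$ we have $Z_i\le M+\sqrt{2k\sigma|V(H)|}$ for all $i$. At most $\sigma$ vertices have $r(x)\le2k$, and the lemma follows.
\end{proof}

\section{Proof of the main embedding lemma}\label{sec:emb}

\begin{proof}[Proof of Lemma~\ref{lem:emb}]
Let $W$ be the cut and $h$ the assignment. Order $V(H)$ so that each component of $H-W$ forms an interval. If $H$ is a tree, root it and require in addition that parents precede their children. This is possible, as one sees by contracting the components. We embed the vertices in this order.

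Call the vertices of $W\cup N(W)$ \emph{special} and the others \emph{ordinary}. In each $V_i$ reserve a set $V_i^*$ of $\lceil\xi\ell/5\rceil\le\xi\ell/4$ vertices. Each vertex $y$ will be embedded into a \emph{base set} $A(y)$. If $y$ is special, then $A(y):=V^*_{h(y)}$. If $y$ is ordinary, then $A(y)$ consists of the vertices of $V_{h(y)}\setminus V^*_{h(y)}$ that are unused when we begin to embed the component of $y$.

All neighbours of an ordinary vertex lie in its own component, so $A(y)$ is defined before any neighbour of $y$ is embedded. As $h$ is valid, $|A(y)|\ge\xi\ell/5$. At most $\eps\ell$ vertices of $A(y)$ are used before $y$ is embedded, because they can only be taken by special vertices in the first case, and by vertices of the component of $y$ in the second.

Let $C(y)$ be the set of vertices in $A(y)$, used or not, that are adjacent to the images of all embedded neighbours of $y$. We maintain $|C(y)|\ge(d/2)^j|A(y)|$, where $j$ is the number of these neighbours. Since $j\le D$, and even $j\le1$ for trees, this gives $|C(y)|\ge4D\eps\ell$.

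Suppose that $x$ is the next vertex. There are at most $D$ different sets $C(y)$ with $y$ an unembedded neighbour of $x$. This is clear if $\Delta(H)\le D$. If $H$ is a tree, these neighbours are children of $x$, so $C(y)=A(y)$ is determined by $h(y)$ and by whether $y$ is special. Hence there are at most four such sets.

By regularity, fewer than $D\eps\ell$ vertices of $V_{h(x)}$ have fewer than $\frac d2|C(y)|$ neighbours in one of these sets $C(y)$. At most $\eps\ell$ vertices of $C(x)$ are used. So we can embed $x$ on an unused vertex of $C(x)$ and preserve the required bounds.
\end{proof}

\section{Dense coloured graphs have connected matchings}\label{sec:comb}

\subsection{Some tools}

We first describe what prevents an $(a,b)$-matching from existing.

\begin{lemma}\label{lem:dual}
Let $a\ge b>0$ and $\rho:=a/b$. Let $F$ be a graph, and suppose that either
\begin{enumerate}[label={\rm(\roman*)}]
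\item $F$ is bipartite, $L$ is one of its classes, and $q=a$, or
\item $L=V(F)$ and $q=a+b$.
\end{enumerate}
If $F$ has no $(a,b)$-matching starting in $L$, then there is an independent set $I\subset L$ with
\begin{equation}\label{eq:obstacle}
|L\setminus I|+\rho|N(I)|<q\qquad\text{and}\qquad|N(I)|<b.
\end{equation}
\end{lemma}

\begin{proof}
Maximise the total weight of a nonnegative function $f$ on the pairs $(u,v)$ with $uv\in E(F)$ and $u\in L$, subject to~\eqref{eq:load}. By assumption the maximum is less than $1$. By linear programming duality there are numbers $y_w\ge0$ with $\sum_wy_w<1$ such that
\[
ay_u+by_v\ge1\qquad\text{whenever $uv\in E(F)$ and $u\in L$.}
\]
Choose $\theta$ uniformly from $(0,1/q)$ and let $I:=\{u\in L\colon y_u<\theta\}$. This set is independent. In case (i) this is obvious, and in case (ii) an edge $uv$ inside $I$ would give $ay_u+by_v<q\theta<1$.

For $w\in L$ we have $\mathbb P[w\notin I]=\min\{qy_w,1\}$. If $w\in N(I)$, then $\theta>(1-by_w)/a$, and so
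\[
\rho\,\mathbb P[w\in N(I)]\le\max\Big\{0,\ qy_w-\frac{q-a}{b}\Big\}.
\]
In case (i) the right-hand side is $qy_w$, and $N(I)$ is disjoint from $L$. In case (ii) it is $\max\{0,qy_w-1\}$. In both cases each $w$ contributes at most $qy_w$ to the expectation of $|L\setminus I|+\rho|N(I)|$. So some outcome satisfies the first inequality of~\eqref{eq:obstacle}. The second follows at once in case (i). In case (ii) it follows because $N(I)\subset L\setminus I$ gives $(1+\rho)|N(I)|<a+b$.
\end{proof}

Suppose that $R$ has no connected $(a,b)$-matching of colour $c$, and let $L$ be a $c$-side. Put $q=a$ if the $c$-component containing $L$ is bipartite, and $q=a+b$ otherwise. Lemma~\ref{lem:dual}, applied to this component, gives a set $I\subset L$ that satisfies~\eqref{eq:obstacle} and is independent in $R(c)$. We call $I$ an \emph{obstacle} for $L$.

\subsection{Minimum degree}

It is a familiar idea to apply K\H onig's theorem to the red and green components of a coloured graph; see for example~\cite{ABLSS}. Here we apply it to the sides.

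\begin{proof}[Proof of Lemma~\ref{lem:degree}]
Form a bipartite multigraph whose vertices are the red sides and the green sides of $R$. For each vertex $v$ of $R$, insert an edge between the two sides containing $v$. A matching of size $m+1$ would give $m+1$ vertices of $R$ with pairwise disjoint red neighbourhoods and pairwise disjoint green neighbourhoods. Their degrees would sum to at most $2k$, contrary to $\delta(R)>2k/(m+1)$. By K\H onig's theorem, $V(R)$ is therefore covered by at most $m$ sides. One of them has at least $k/m\ge t$ vertices.

Assume that the lemma fails. Then each colour $c$ lacks a connected $(a_c,b_c)$-matching for some $a_c\ge b_c>0$ with $a_c+b_c\le t$ and $b_c\le s$. For a $c$-side $L$ let $I(L)$ be a corresponding obstacle if $|L|\ge t$, and let $I(L):=\emptyset$ otherwise. Put $S(L):=N_c(I(L))$. In either case
\begin{equation}\label{eq:weak}
|L\setminus I(L)|+|S(L)|<t\qquad\text{and}\qquad|S(L)|<s.
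\end{equation}
In particular $|I(L)|\ge|S(L)|$, with strict inequality if $|L|\ge t$.

Let $P_c$ and $S_c$ be the unions of the sets $I(L)$ and $S(L)$, respectively, over all $c$-sides, and write $r$ and $g$ for the two colours. The $c$-sides are disjoint and some side has at least $t$ vertices, so
\[
|P_r|+|P_g|>|S_r|+|S_g|.
\]
By symmetry we may thus assume that there is a vertex $v\in P_r\setminus S_g$. By~\eqref{eq:weak}, $v$ has fewer than $s$ red neighbours. Its green neighbours lie in one green side $L$, and they avoid $I(L)$ because $v\notin S_g$. So there are fewer than $t$ of them. Hence $\deg(v)<t+s\le\delta(R)$, a contradiction.
\end{proof}

\subsection{Graphs without large holes}

\begin{proof}[Proof of Lemma~\ref{lem:joined}]
Write $V:=V(R)$, $t:=a+b$, $\rho:=a/b$ and $\gamma:=k-\delta(R)$. Each vertex is non-adjacent to at most $\gamma$ vertices, itself included. From $2a\le k$ and $a+2b\le k$ we get $b\le k/3$ and $t\le3k/4$. We claim that
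\begin{equation}\label{eq:gamma}
2\gamma\le k-b\qquad\text{and}\qquad a+\gamma/\rho\le k-\gamma.
\end{equation}
Put $k':=(1-\nu)k$, so that $\gamma\le k'/3+(k-k')/2$. The first inequality follows from $b\le k'/3$. The second is equivalent to $\gamma\le a(k-a)/t$. Since $a/t\ge\frac12$, it suffices to show that $a(k'-a)/t\ge k'/3$. For $a\le k'/3$ this again follows from $a/t\ge\frac12$. For $k'/3\le a\le k'/2$ it follows from $t\le(k'+a)/2$ and
\[
6a(k'-a)-k'(k'+a)=(3a-k')(k'-2a)\ge0.
\]
Note that~\eqref{eq:gamma} also gives $\delta(R)\ge(k+b)/2\ge2b$.

Assume for a contradiction that neither colour has a connected $(a,b)$-matching.

\begin{fact}\label{fac:cut}
There is no partition $V=X\cup Y$ with $|X|\ge|Y|\ge b$ in which all edges between $X$ and $Y$ have the same colour.
\end{fact}

Suppose there is, and let $F$ be the bipartite graph of all edges between $X$ and $Y$. If two components of $F$ contain edges, let $X_1\subset X$ and $Y_1\subset Y$ be the classes of one of them. Then $(X_1,Y\setminus Y_1)$ and $(X\setminus X_1,Y_1)$ are holes whose sizes sum to $k$, which is impossible. So the vertices of $X$ that are not isolated in $F$ lie in one side of the colour of $F$. Consequently $F$ has no $(a,b)$-matching starting in $X$.

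Lemma~\ref{lem:dual}(i) gives $I\subset X$ with $|X\setminus I|+|N_F(I)|<a\le k/2$ and $|N_F(I)|<b$. Both $I$ and $Y\setminus N_F(I)$ are then nonempty, and they form a hole of size more than $k/2$. This proves Fact~\ref{fac:cut}.

\begin{fact}\label{fac:giant}
For each colour $c$ there is a $c$-component $C_c$ such that $O_c:=V\setminus C_c$ has fewer than $b$ vertices.
\end{fact}

The edges leaving a union of $c$-components all have the other colour. By Fact~\ref{fac:cut}, no such union has size between $b$ and $k-b$. If all $c$-components were smaller than $b$, a minimal union of size at least $b$ would have size less than $2b\le k-b$. So some $c$-component has more than $k-b$ vertices, as claimed.

\smallskip
The component $C_c$ consists of one or two $c$-sides. For each of them fix an obstacle $I(L)$, choosing $I(L)=\emptyset$ whenever $|L|<q$, and put $S(L):=N_c(I(L))$. By~\eqref{eq:obstacle} and this convention,
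\begin{equation}\label{eq:surplus}
|I(L)|>\rho|S(L)|\qquad\text{whenever }I(L)\ne\emptyset.
\end{equation}
With unions taken over the sides in $C_c$, define
\[
P_c:=O_c\cup\bigcup_LI(L)\qquad\text{and}\qquad S_c:=\bigcup_LS(L).
\]
Then $N_c(P_c)\subset P_c\cup S_c$, and each vertex of $P_c$ has fewer than $b$ neighbours in colour $c$. As $\delta(R)\ge2b$, the sets $P_r$ and $P_g$ belonging to red and green are disjoint. Summing~\eqref{eq:obstacle} over the sides in $C_c$ gives
\begin{align}
|P_c|&>k-t+\rho|S_c|\ge b+|S_c| &&\text{if $C_c$ is not bipartite,}\label{eq:odd}\\
|P_c|&>k-2a+\rho|S_c|\ge|S_c| &&\text{if $C_c$ is bipartite.}\label{eq:even}
\end{align}
Here and below, $C_c$ is regarded as a subgraph of $R(c)$.

\begin{fact}\label{fac:bip}
At least one of $C_r$ and $C_g$ is bipartite.
\end{fact}

Otherwise $|S_r|,|S_g|<b$, and by~\eqref{eq:odd} the disjoint sets $P_r\setminus S_g$ and $P_g\setminus S_r$ are nonempty. There is no red edge between them, since $N_r(P_r)\subset P_r\cup S_r$, and likewise no green edge. By~\eqref{eq:odd} this hole has size more than $2(k-t)\ge k/2$, a contradiction.

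\begin{fact}\label{fac:inside}
Suppose that $C_r$ is bipartite with sides $X$ and $Y$. Let $Q$ be $O_g$, or $I(L)$ for a green side $L\subset C_g$. Then $Q\subset X$ or $Q\subset Y$, and $Q\subset S_r$. In particular $P_g\subset S_r$. The same holds with the colours exchanged.
\end{fact}

Since $P_g$ is disjoint from $O_r$, we have $Q\subset X\cup Y$. Let $Q':=O_g$ in the first case and $Q':=S(L)$ in the second, so that $N_g(Q)\subset Q'$ and $|Q'|<b$. A vertex of $Q\cap X$ has no neighbour outside $Y\cup Q'$, and a vertex of $Q\cap Y$ has none outside $X\cup Q'$. If both kinds of vertex existed, we would get $2\gamma\ge k-|Q'|>k-b$, contrary to~\eqref{eq:gamma}. So we may assume $Q\subset X$.

Suppose that $Q_0:=Q\setminus S(Y)$ is nonempty. All red neighbours of $Q_0$ lie in $Y\setminus I(Y)$.

If $Q=O_g$, put $Z:=(Y\setminus I(Y))\cup S(Y)$. Then $|Z|<a\le k/2$ by~\eqref{eq:obstacle}, and all neighbours of $Q_0$ lie in $Q_0\cup Z$. Since $|Q_0\cup Z|<a+b<k$, the sets $Q_0$ and $V\setminus(Q_0\cup Z)$ form a hole of size $k-|Z|>k/2$, a contradiction.

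If $Q=I(L)$, then $Q$ spans no green edge. It spans no red edge either, because $Q\subset X$. Hence $|Q|\le\gamma$, and~\eqref{eq:surplus} gives $|S(L)|<\gamma/\rho$. A vertex of $Q_0$ therefore has degree less than $a+\gamma/\rho\le\delta(R)$, by~\eqref{eq:gamma}. This contradiction proves Fact~\ref{fac:inside}.

\smallskip
We can now finish the proof. By Fact~\ref{fac:bip} we may assume that $C_r$ is bipartite, with sides $X$ and $Y$. If $C_g$ were bipartite too, Fact~\ref{fac:inside} would give $P_g\subset S_r$ and $P_r\subset S_g$, contradicting~\eqref{eq:even}. So $C_g$ is a single side, and $P_g=J\cup O_g$ with $J:=I(C_g)$.

By Fact~\ref{fac:inside}, $P_g\cap X\subset S(Y)$ and $P_g\cap Y\subset S(X)$. Each of these sets has fewer than $b$ elements, whereas $|P_g|>b$ by~\eqref{eq:odd}. Thus $P_g$ meets both $X$ and $Y$. Using Fact~\ref{fac:inside} again, we may assume that
\[
\emptyset\ne J\subset X\qquad\text{and}\qquad\emptyset\ne O_g\subset S(X)\subset Y.
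\]
A vertex of $J$ has no neighbour outside $Y\cup S_g$, and a vertex of $O_g$ has none outside $X\cup O_g$. Hence $2\gamma\ge k-|S_g|-|O_g|$, and~\eqref{eq:gamma} gives $|S_g|+|O_g|\ge b$. Finally $J\subset X\setminus I(X)$, because $P_g$ and $P_r$ are disjoint. By~\eqref{eq:obstacle} and~\eqref{eq:surplus},
\[
a>|X\setminus I(X)|+\rho|S(X)|\ge|J|+\rho|O_g|>\rho\big(|S_g|+|O_g|\big)\ge\rho b=a,
\]
which is the desired contradiction.
\end{proof}

\section{Extremal colourings}\label{sec:extremal}

In this section we omit roundings, which change sizes and degrees by $O(1)$. Let $T_{\Delta,s}$ be obtained from a path on $2s+1$ vertices by attaching $\Delta-2$ leaves to each of its $s$ vertices in even position. This tree has maximum degree $\Delta$ and colour classes of sizes $(\Delta-1)s+1$ and $s$.

\subsection{Sharpness of Theorem~\ref{thm:degree}}

\begin{proposition}\label{prop:tau}
For all $\delta\in(0,1)$ and $\mu>0$ there is $\Delta$ such that, for all large $n$, some $n$-vertex graph of minimum degree at least $\delta n-O(1)$ is not Ramsey for some tree in $\cT^\Delta_t$, where $t=(1+\mu)\tau(\delta)n$.
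\end{proposition}

Since $\tau$ is continuous from the left, Theorem~\ref{thm:degree} for $\cT_t^\Delta$ also holds with minimum degree $\delta n-O(1)$. So the two bounds match.

\begin{proof}
Let $m:=\lfloor2/\delta\rfloor$. We have $\tau(\delta)=2\delta/3$ for $\frac23<\delta\le\frac34$ and $\tau(\delta)=1/m$ otherwise.

For the bound $1/m$, take sets $U_i$, $i\in\mathbb Z_m$, of size $n/m$. Join distinct vertices $x\in U_i$ and $y\in U_j$ in red if $i+j=0$ and in green if $i+j=1$. The minimum degree is $2n/m-O(1)\ge\delta n-O(1)$. Each monochromatic component is a clique on one of the sets or a complete bipartite graph between two of them. So no monochromatic tree has a colour class larger than $n/m$. For large $\Delta$ this excludes a tree $T_{\Delta,s}$ with at most $(1+\mu)n/m$ vertices.

Now let $\frac23\le\delta\le\frac34$ and $3\delta-2\le\lambda\le1-\delta$. Take sets $I,I',S,J$ with
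\[
|I|=|I'|=(1-\delta)n,\qquad|S|=\lambda n,\qquad|J|=(2\delta-1-\lambda)n.
\]
Let $G_{\delta,\lambda}$ contain all edges except those between $I$ and $I'$ and those between $S$ and $J$. Its minimum degree is $\delta n-O(1)$. Colour red the edges inside $S$, between $S$ and $I$, and inside $J\cup I'$. Colour the remaining edges green. The red components are $S\cup I$ and $J\cup I'$, and the green ones are $S\cup I'$ and $J\cup I$. Each of them has $(\delta-\lambda)n$ vertices or has $S$ as a vertex cover. For $\lambda=\delta/3$, every monochromatic path has at most $2\delta n/3+O(1)$ vertices.
\end{proof}

\subsection{Sharpness of Theorem~\ref{thm:joined}}

Let $\eps>0$ be small, and let $\mu$ be small in terms of $\eps$.

\smallskip
\emph{The constants $\frac12$ and $\frac34$.} The graph $G_{3/4,1/4}$, a well-known example (see~\cite{KPS}), has minimum degree $3n/4-O(1)$. It satisfies $e(X,Y)\ge\mu|X||Y|$ for all disjoint $X,Y$ with $|X|+|Y|\ge(\frac12+\eps)n$. Yet all monochromatic components of its colouring have only $n/2$ vertices.

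\smallskip
\emph{The constant $\frac23$.} We use an example from~\cite{BKLL1}. Delete from $K_n$ all edges inside a set of size $(\frac13+\eps)n$. The resulting graph is $\mu$-joined by the proof of Corollary~\ref{cor:main}. Split the other vertices into two halves, colour the edges meeting the first half red, and colour the rest green. Each colour has a vertex cover of size $(\frac13-\frac\eps2)n$. So the path $P$ on $(\frac23-\frac\eps2)n$ vertices is missing, although $B(P)\le(1-\mu)n$.

\smallskip
\emph{Large holes are always an obstruction.} Let $G$ be any graph with $\delta(G)\ge0.6n$ and a hole $(X,Y)$ of size at least $(\frac12+\eps)n$, where $|Y|\ge|X|$. Then $(\frac14+\frac\eps2)n\le|Y|\le0.4n$. Colour the edges between $Y$ and $V(G)\setminus(X\cup Y)$ red and all others green. The red graph is bipartite with classes of size at most $(\frac12-\eps)n$, and the green components have at most $(\frac34-\frac\eps2)n$ vertices. So neither colour contains $T=T_{3,s}$ with $s=(\frac14-\frac\eps8)n$, although $B(T)\le(1-\mu)n$.

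\smallskip
\emph{The maximum degree.} Take twelve sets $X_i,Y_i$, $i\in\mathbb Z_6$, of size $n/12$. Make $\bigcup X_i$ and $\bigcup Y_i$ green cliques, and join $X_i$ completely to $Y_i\cup Y_{i+1}$ in red. The minimum degree is $2n/3-O(1)$.

This graph is $10^{-4}$-joined. Indeed, let $U,U'$ be disjoint nonempty sets with $|U|+|U'|\ge n/2$. Call one of the twelve sets \emph{heavy} for $U$ if it contains at least $|U|/100$ vertices of $U$, and similarly for $U'$. The heavy sets contain at least $0.44n$ vertices, so there are at least six of them. If a set heavy for $U$ is equal or joined to a set heavy for $U'$, we are done. Otherwise we may assume that $U$ has $j\ge1$ heavy sets, all of the form $X_i$, and that those of $U'$ are of the form $Y_i$. But these $j$ sets $X_i$ are joined to at least $\min\{j+1,6\}$ sets $Y_i$. This leaves at most five heavy sets in total, a contradiction.

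Let $T$ have a root with $\lceil\sqrt n\rceil$ children and $0.3n$ evenly distributed grandchildren, each of which carries one leaf. Then $\Delta(T)=\lceil\sqrt n\rceil$ and $B(T)=(0.9+o(1))n$. This tree is larger than the green components. It has no red copy either, since red walks of length two from a given vertex reach only $n/4$ vertices.

\section{Concluding remarks}

The last example shows that the theorem of Haxell, \L uczak and Tingley does not extend to joined graphs in its full range of maximum degrees. The example has minimum degree only $2n/3$, and our methods do not decide what happens above $3n/4$. A related problem for host graphs on about $2t$ vertices is raised in~\cite{KPS}.

\begin{question}
Does Corollary~\ref{cor:main}(a) hold for $\Delta\le cn$ with some $c=c(\mu)>0$?
\end{question}

Theorem~\ref{thm:degree} is sharp for the class of all bounded degree trees. For $\delta\le\frac34$ an individual tree may be forced in a smaller host graph than the worst tree of its order. It would be interesting to determine the answer for each tree in this range, as White~\cite{White} did for paths.

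\end{document}
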